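\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\operatorname{Mod}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\bdry}{\partial}
\newcommand{\DT}[1]{t_{#1}}
\newcommand{\bsum}{\mathbin{\natural}}

\begin{document}

\title[Monodromy extending over a 3--manifold]
{Lefschetz fibrations whose monodromy extends over a 3--manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a compact oriented 3--manifold with connected boundary of genus
$g$. We show that some relatively minimal Lefschetz fibration with $\ell>0$
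critical points has monodromy extending over $M$ if and only if $g\geq3$ and
$\bdry M$ is compressible. If the characteristic compression body of $M$ has
at least three summands, the base genera that occur are exactly $h\geq2$,
and $\ell\leq2$ suffices. If it has two, then every $h\geq g-1$ occurs and
$\ell\leq4(h-1)$. These bounds are optimal. For the genus-$g$ handlebody we
realize every $\ell\leq\frac{17}{6}(g-9)(h-8)$ when $g\geq10$ and $h\geq9$,
using a single vanishing cycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented 3--manifold with
$\bdry M=\Sigma_g$, $g\geq1$. It need not be irreducible. Denote by $\M(M)$
the group of those classes in $\M(\Sigma_g)$ that are restrictions of
diffeomorphisms of $M$. By a \emph{meridian} we mean an essential simple
closed curve in $\Sigma_g$ bounding a disk in $M$. The image of
$\pi_1(\Sigma_g)$ in $\pi_1(M)$ is a free product of infinite cyclic groups
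and closed surface groups. We write $s=s(M)$ for the total number of these
factors and $m=m(M)$ for the number of cyclic ones. When $g\geq2$, the
boundary is compressible exactly when $s\geq2$. The handlebody $V_g$ has
$s=m=g$.

All Lefschetz fibrations below are relatively minimal, with closed connected
fiber and base. We say that a pair $(h,\ell)$ with $\ell>0$ is
\emph{realized over $M$} if some genus-$g$ Lefschetz fibration
$X\to\Sigma_h$ with $\ell$ critical points has its monodromy in $\M(M)$.
This amounts to a relation
\begin{equation}\label{eq:factorization}
 \DT{c_1}\cdots\DT{c_\ell}\,[A_1,B_1]\cdots[A_h,B_h]=1,
\end{equation}
where the $\DT{c_i}$ are right-handed Dehn twists about essential curves and
all the $\DT{c_i}$, $A_j$, $B_j$ belong to $\M(M)$. Here
$[A,B]=ABA^{-1}B^{-1}$. Since trivial commutators may be appended,
$(h+1,\ell)$ is realized whenever $(h,\ell)$ is.

Baykur and Hirose \cite[Theorem~1]{BaykurHirose} proved that some $(h,\ell)$
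is realized over $V_g$ exactly when $g\geq3$ and $h\geq2$, that $\ell=1$ is
then possible, and that
\begin{equation}\label{eq:signature}
 \sigma(X)=-\ell.
\end{equation}
They also showed that \eqref{eq:signature} only requires an invariant
Lagrangian in $H_1(\Sigma_g;\Q)$ \cite[Remark~5]{BaykurHirose}. The kernel
of $H_1(\Sigma_g;\Q)\to H_1(M;\Q)$ is such a Lagrangian, so their formula
holds over every $M$. Our first theorem extends their existence result from
handlebodies to all $M$.

\begin{theorem}\label{thm:main}
Some pair $(h,\ell)$ is realized over $M$ if and only if $g\geq3$ and
$\bdry M$ is compressible. In that case every realized pair has $h\geq2$,
and the following hold.
\begin{enumerate}
\item[(a)] If $s\geq3$, then $(h,2)$ is realized for all $h\geq2$. If also
$m\geq1$, then so is $(h,1)$.
\item[(b)] If $s=2$, then every $h\geq g-1$ occurs, and every realized pair
satisfies $\ell\leq4(h-1)$.
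\end{enumerate}
These bounds are optimal. For each $s\geq3$ there is an $M$ over which no
pair $(h,1)$ is realized. Among manifolds with $s=2$, there is one for each
$g\geq3$ over which no $h<g-1$ occurs, and one for each $h\geq2$ over which
$(h,4h-4)$ is realized.
\end{theorem}

The second theorem concerns the possible values of $\ell$. Over $V_g$, the
values $1\leq\ell\leq h-1$ are obtained in \cite[Remark~6]{BaykurHirose},
where Li's inequality \cite{Li} is used to show that
\begin{equation}\label{eq:Li}
 \ell\leq6(g-1)(h-1).
\end{equation}
For large $g$ and $h$ we realize, without gaps, almost half of the range
allowed by \eqref{eq:Li}.

\begin{theorem}\label{thm:count}
Suppose $m\geq10$ and $h\geq9$. Then $(h,\ell)$ is realized over $M$ for
every integer $\ell$ with
\[
 1\leq\ell\leq\frac{17}{6}\,(m-9)(h-8),
\]
by a fibration whose vanishing cycles all equal one nonseparating meridian.
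In particular this holds for $M=V_g$, with $m=g$.
\end{theorem}

This has consequences for the stable commutator length and for the
geography of the total spaces. Put $\chi_h=(e+\sigma)/4$.

\begin{corollary}\label{cor:scl}
For $g\geq10$, a nonseparating meridian $a$ of $V_g$ satisfies
\[
 \frac{1}{6(g-1)}\leq\scl_{\M(V_g)}(\DT{a})\leq\frac{6}{17(g-9)}.
\]
Moreover, every number in $[31/6,8]$ is a limit of ratios
$c_1^2(X)/\chi_h(X)$ of Lefschetz fibrations with handlebody monodromy.
\end{corollary}

We do not determine the largest possible $\ell$ when $s\geq3$; see
Remark~\ref{rem:open}.

Our relations come from moving the attaching disks of $1$--handles and of
boundary summands. The motion behind Theorem~\ref{thm:count} is taken from
Hirzebruch's arrangement of four elliptic curves in the square of the
hexagonal torus \cite{Hirzebruch}, and is lifted to a branched cover in the
spirit of Atiyah and Kodaira \cite{Atiyah,Kodaira}. Similar linear motions
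of points on a torus are used by Kent and Leininger \cite{KentLeininger}.
The obstructions rely on \eqref{eq:signature} and on theorems of McCullough
\cite{McCullough}, Li \cite{Li}, and Baykur--Korkmaz--Monden \cite{BKM}.

\section{Compression bodies and slides}

Choose a maximal family of disjoint disks in $M$ bounded by pairwise
nonisotopic meridians. Take a regular neighborhood of the union of $\bdry M$
and these disks, and cap its spherical boundary components with balls. The
result is the \emph{characteristic compression body} $C$, with outer boundary
$\bdry_+C=\Sigma_g$. By maximality the inner boundary $\bdry_-C$ is
incompressible in $M$. Hence $\pi_1(C)$ injects into $\pi_1(M)$, and $C$ and
$M$ have the same meridians. If $M$ is irreducible, then $C$ embeds in $M$
and is unique up to isotopy \cite{Bonahon}.

We use some standard facts about compression bodies; see
\cite{Bonahon} and \cite[Section~2]{BiringerVlamis}. There is a boundary
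connected sum decomposition
\begin{equation}\label{eq:summands}
 C=P_1\bsum\cdots\bsum P_s,
\end{equation}
in which $m$ summands are solid tori and the others are products of an
interval with closed surfaces of positive genus. Up to diffeomorphisms
fixing $\bdry_-C$, the manifold $C$ is determined by $\bdry_-C$ and $g$.
Cutting $C$ along a nonseparating disk gives another compression body. It
follows that any two nonseparating meridians are related by an
orientation-preserving diffeomorphism of $C$ fixing $\bdry_-C$ pointwise.

Every orientation-preserving diffeomorphism of $C$ fixing $\bdry_-C$
pointwise defines an element of $\M(M)$. Indeed, after an isotopy relative
to $\bdry C$ it is the identity on the capping balls, and it then extends by
the identity over the rest of $M$.

Now suppose that $C$ is built from a compression body $A$, possibly a
handlebody, by attaching $1$--handles and other compression bodies along
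disjoint disks in $Y=\bdry_+A$. Record each disk by a \emph{framed point},
namely its center together with a tangent direction. A loop of framed
configurations extends to an isotopy of $Y$ carrying the parametrized disks
along. We allow loops that return every disk to itself, except that the
pairs of feet of the $1$--handles may be permuted. The final map of the
isotopy extends over $A$, with support in a collar of $Y$, and then over the
attached pieces. We call the resulting element of $\M(M)$ a \emph{slide}. It
depends only on the homotopy class of the loop, and concatenation of loops
corresponds to composition.

\begin{lemma}\label{lem:rotation}
Let $U\subset Y$ be a round disk about $0$ in an oriented complex coordinate
$w$. Suppose the attaching disks in $U$ have centers $w_1,\dots,w_k$ and
boundaries $d_1,\dots,d_k$. Move the centers along $e^{2\pi i\theta}w_j$,
$0\leq\theta\leq1$, and let the $j$th framing make $f_j$ full turns relative
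to $\bdry/\bdry w$. The resulting slide is
\[
 \Bigl(\DT{\bdry U}^{-1}\prod_{j=1}^k\DT{d_j}^{\,1-f_j}\Bigr)^{\varepsilon},
\]
where $\varepsilon=\pm1$ is a universal sign.
\end{lemma}

\begin{proof}
Turning a disk rigidly once counterclockwise gives a Dehn twist about its
boundary. Call its exponent $-\varepsilon$. The rigid rotation of $U$ has
all $f_j=1$. The given loop is homotopic to this rotation followed by $f_j-1$
rotations of the $j$th attaching disk, for each $j$.
\end{proof}

The sign $\varepsilon$ will not matter, because the inverse of a commutator
is a commutator. The next relation is known; a version appears in
\cite[Section~2.2]{BSS}.

\begin{lemma}\label{lem:torus}
Let $T\subset Y$ be a one-holed torus containing exactly two attaching
disks, with boundaries $p$ and $q$. Let $x$ bound a disk $U\subset T$
containing both. Then $\DT{p}\DT{q}\DT{x}^{-1}$ is a commutator of two slides
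supported in $T$.
\end{lemma}

\begin{proof}
Identify $T$ with a neighborhood of the two coordinate circles in
$\R^2/\Z^2$, so that $U$ is centered at the origin. For
$(u,v)\in\R^2/\Z^2\setminus\{0\}$, place two points with constant framings
at $(u,0)$ and $(0,v)$. They are distinct. A small loop around the puncture
of the parameter torus is a commutator in its fundamental group. Along this
loop both points remain in $U$, and their difference $(u,-v)$ winds once
around zero. Up to homotopy and inversion, this is the loop of
Lemma~\ref{lem:rotation} with $k=2$ and $f_1=f_2=0$.
\end{proof}

We also need to move twisting from one meridian to another. We use a
familiar shifting argument; compare \cite{BaykurKorkmaz}. Call a family of
disjoint meridians a \emph{nonseparating system} if its complement in
$\Sigma_g$ is connected.

\begin{lemma}\label{lem:transfer}
If $x_1,\dots,x_k$ is a nonseparating system and $n_1+\dots+n_k=0$, then
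$\prod_i\DT{x_i}^{n_i}$ is a commutator in $\M(M)$.
\end{lemma}

\begin{proof}
The $x_i$ are the belt circles of $k$ handles attached to a compression body
with connected outer boundary. So there is a slide $\rho$ with
$\rho(x_i)=x_{i+1}$, indices taken modulo $k$. With $b_i=n_1+\dots+n_i$ we
have $b_k=0$, and
\[
 \Bigl[\prod_i\DT{x_i}^{b_i},\,\rho\Bigr]
 =\prod_i\DT{x_i}^{\,b_i-b_{i-1}}=\prod_i\DT{x_i}^{n_i}.\qedhere
\]
\end{proof}

\section{The hexagonal relation}

In this section $a$ denotes a nonseparating meridian. The conjugacy class of
$\DT{a}$ in $\M(M)$ does not depend on its choice. We use Culler's theorem
that, in any group, $[\alpha,\beta]^N$ is a product of $\lfloor N/2\rfloor+1$
commutators for all $N\geq0$ \cite{Culler}.

\begin{proposition}\label{prop:hexagonal}
Let $n\geq1$ and $m\geq8n+2$. For every $k\geq0$, the element
$\DT{a}^{(34n+2)k}$ is a product of $\lfloor3k/2\rfloor+3$ commutators in
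$\M(M)$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{\pi i/3}$ and $E=\mathbb C/\Z[\zeta]$. Both $\zeta$ and
$1-\zeta$ are units of $\Z[\zeta]$. Therefore the points $0$, $z$,
$\zeta z$ of $E$ are distinct whenever $z\neq0$.

Send the standard generators of $\pi_1(E\setminus\{0\})$ to the
transpositions $(1\,2)$ and $(1\,3)$. Their commutator is a $3$--cycle, so
we obtain a triple cover $Y_0\to E$ with a single ramification point, of
order three, lying over $0$. The surface $Y_0$ has genus two. Let $Y\to Y_0$
be a connected unbranched cyclic cover of degree $2n$, let $\iota$ be its
deck transformation of order two, and let $\pi\colon Y\to E$ be the
composite. Then $Y$ has genus $2n+1$, the map $\pi$ has degree $6n$, and
\[
 \pi^{-1}(0)=\{y_1,\dots,y_n,y_1',\dots,y_n'\},\qquad y_j'=\iota(y_j).
\]
The preimage of a small round disk about $0$ consists of disks $U_j\ni y_j$
and $U_j'=\iota(U_j)$. Each of them has a coordinate $w$ in which
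$\pi(w)=w^3$. Put $c_j=\bdry U_j$ and $c_j'=\bdry U_j'$.

For $z\in E\setminus\{0\}$, consider the $12n$ points of
\[
 P(z)=\pi^{-1}\{z,\zeta z\},
\]
framed by the lift of the constant vector field on $E$. The involution
$\iota$ groups them into $6n$ pairs. They avoid $y_1$ and $y_1'$, which we
add to the configuration with fixed framings. As base point take a small
$z_0\neq0$, so that each of the disks $U_j$, $U_j'$ contains six points of
$P(z_0)$.

Identify $Y$ with the boundary of $A=V_{2n+1}$. Attach a $1$--handle to each
pair in $P(z_0)$. To be precise, the framings give oriented parametrizations
$\phi,\phi'\colon D^2\to Y$ of its feet, and we attach $D^2\times[0,1]$ by
$(u,0)\mapsto\phi(u)$ and $(u,1)\mapsto\phi'(\bar u)$. An exchange of the
two feet then extends over the handle by $(u,t)\mapsto(\bar u,1-t)$. Six
handles join $U_j$ to $U_j'$; let $e_{j,1},\dots,e_{j,6}$ be their belt
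circles. The resulting handlebody has genus $8n+1$.

Write $C=V_{8n+2}\bsum Q$, where $Q$ may be a ball. Attach $Q$ along two
small disks centered at $y_1$ and $y_1'$, with boundaries $d$ and $d'$. The
result is diffeomorphic to $C$ relative to the inner boundary, and we
identify it with $C$.

Every loop in $E\setminus\{0\}$ based at $z_0$ now defines a slide. The
small circle around $0$ is a commutator in $\pi_1(E\setminus\{0\})$.
Traverse it three times. In each $U_j$ and $U_j'$, the six points satisfy
$w^3=z$ or $w^3=\zeta z$, so they rotate once about the center. Their
framing is $(3w^2)^{-1}\bdry/\bdry w$, which makes $-2$ turns. The framings
at $y_1$ and $y_1'$ make none. By Lemma~\ref{lem:rotation}, each foot of a
handle contributes three twists about the belt circle. Hence there are
$\alpha,\beta\in\M(M)$ with
\begin{equation}\label{eq:hexagonal}
 \mu:=\DT{d}\,\DT{d'}\prod_{j=1}^n
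 \Bigl(\DT{c_j}^{-1}\,\DT{c_j'}^{-1}\prod_{i=1}^6\DT{e_{j,i}}^{\,6}\Bigr)
 =[\alpha,\beta]^3 .
\end{equation}
The exponents in $\mu$ add up to $2-2n+36n=34n+2$.

Choose $a$ to be a nonseparating meridian of $A$ missing all the $U_j$ and
$U_j'$. Then $a$ and the curves in \eqref{eq:hexagonal} are pairwise
disjoint and bound disks in $C$. Consider the two families
\[
 \{a,d\}\cup\{c_j\}_j\cup\{e_{j,i}\}_{j,\,i\leq5}
 \qquad\text{and}\qquad
 \{a,d'\}\cup\{c_j'\}_j\cup\{e_{j,6}\}_j .
\]
After cutting $\Sigma_g$ along the first family, the holed disk $U_j'$ is
still attached to the main part of $Y$. The holed disk $U_j$ is joined to
$U_j'$ through the sixth handle, and the boundary of $Q$ is joined to $U_1'$
across $d'$. So the first family is a nonseparating system. The second is
one too: exchange the roles of $U_j$ and $U_j'$, and use the first handle
and $d$.

The multitwist $\mu^{-k}\DT{a}^{(34n+2)k}$ has total exponent zero. Dividing
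the power of $\DT{a}$ between the two systems, we write it as a product of
two multitwists of total exponent zero, one on each system. By
Lemma~\ref{lem:transfer} it is a product of two commutators. Finally,
$\mu^k=[\alpha,\beta]^{3k}$ is a product of $\lfloor3k/2\rfloor+1$
commutators.
\end{proof}

The exponents between consecutive multiples of $34n+2$ cost only a bounded
number of further commutators.

\begin{lemma}\label{lem:remainder}
Let $n\geq1$ and $m\geq8n+1$. If $|j|\leq20n$, then $\DT{a}^{\,j}$ is a
product of five commutators in $\M(M)$.
\end{lemma}

\begin{proof}
We may assume $j\geq0$. Put $u=4n$ and $A=V_u$. In $\bdry A$ choose disjoint
one-holed tori $T_1,\dots,T_u$, disks $U_i\subset T_i$ with boundaries
$x_i$, and two more disks $U_0$, $U_{u+1}$ outside the tori. For
$0\leq i\leq u$, attach a $1$--handle from $U_i$ to $U_{i+1}$, with belt
circle $e_i$. This gives $V_{8n+1}$. Attach the remaining summands of $C$
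along a disk away from all the $T_i$ and $U_i$. Let $a$ be a nonseparating
meridian of $A$ missing this disk and the $U_i$.

Write $j=k_1+\dots+k_u$ with $0\leq k_i\leq5$, and set
\[
 \nu=\prod_{i=1}^u\bigl(\DT{e_{i-1}}\DT{e_i}\DT{x_i}^{-1}\bigr)^{k_i}.
\]
By Lemma~\ref{lem:torus} and Culler's theorem, the $i$th factor is a product
of three commutators of slides supported in $T_i$. Slides supported in
different tori commute, so $\nu$ is itself a product of three commutators.
Its total exponent is $j$. Both $\{a,e_0,\dots,e_u\}$ and
$\{a,x_1,\dots,x_u\}$ are nonseparating systems, the latter because the
chain of handles ends outside the tori. As in the previous proof,
Lemma~\ref{lem:transfer} expresses $\nu^{-1}\DT{a}^{\,j}$ as a product of
two commutators.
\end{proof}

\section{Manifolds with two summands}

Assume $s=2$ and $g\geq3$, so that $m\leq1$. Then $C$ is obtained by
compressing $\Sigma_g$ along one curve $c$, which separates if $m=0$ and
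does not if $m=1$. The meridians of such a compression body are known
\cite[Section~2]{BiringerVlamis}. In the first case $c$ is the only one. In
the second case the others are the boundaries of the one-holed tori
containing $c$. Either way, $\M(M)$ preserves the isotopy class of $c$.

Let $\Sigma_\gamma^1$ be a surface of genus $\gamma\geq1$ with one boundary
component $\delta$. If $\DT{\delta}^{\,k}$ is a product of $h\geq1$
commutators in $\M(\Sigma_\gamma^1)$, then
\begin{equation}\label{eq:MW}
 |k|\leq2h-2,\qquad\text{and}\qquad k=0\ \text{ if }\gamma=1.
\end{equation}
For $\gamma\geq2$ this is the bound on self-intersections of sections proved
in \cite{BKM}. For $\gamma=1$ it holds because $\DT{\delta}$ has infinite
order in $H_1(\M(\Sigma_1^1))\cong\Z$.

\begin{proposition}\label{prop:two}
If $s=2$, $g\geq3$, $h\geq1$, and $(h,\ell)$ is realized over $M$, then
$\ell\leq4(h-1)$.
\end{proposition}

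\begin{proof}
By McCullough's theorem \cite{McCullough}, a Dehn twist about an essential
curve extends over $M$ only if that curve is a meridian. So the twists about
the vanishing cycles preserve the two sides of $c$. After passing to an
unbranched double cover of the base if necessary, the whole monodromy does.
Such a cover doubles both $\ell$ and $h-1$, so we may assume this.

Let $S$ be $\Sigma_g$ cut along $c$, with boundary curves
$\delta_1,\delta_2$. The group $\M(S)$ maps onto the group of classes
preserving $c$ and its sides. The kernel is generated by the central element
$\DT{\delta_1}\DT{\delta_2}^{-1}$ \cite[Theorem~3.18]{FarbMargalit}. Let
$x_1,\dots,x_r$ be the vanishing cycles different from $c$. Then
\eqref{eq:factorization} lifts to
\begin{equation}\label{eq:lift}
 \DT{\delta_1}^{k_1}\DT{\delta_2}^{k_2}\,\DT{x_1}\cdots\DT{x_r}\,
 [\tilde A_1,\tilde B_1]\cdots[\tilde A_h,\tilde B_h]=1
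 \quad\text{in }\M(S),
\end{equation}
for some integers $k_1,k_2$ with $k_1+k_2=\ell-r$.

If $c$ separates, then $r=0$, and \eqref{eq:MW} applied to each component of
$S$ gives $k_i\leq2h-2$. If $c$ does not separate, each $x_i$ bounds a pair
of pants with $\delta_1$ and $\delta_2$. Capping $\delta_2$ with a disk makes
every $x_i$ parallel to $\delta_1$, so \eqref{eq:MW} gives $k_1+r\leq2h-2$.
Likewise $k_2+r\leq2h-2$. In both cases $\ell=k_1+k_2+r\leq4h-4$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Obstructions.} Suppose $(h,\ell)$ is realized over $M$. The vanishing
cycles are meridians by \cite{McCullough}, so $\bdry M$ is compressible. If
$g\leq2$, the fibration is hyperelliptic, and its signature is a sum of
contributions from the critical points \cite{Endo}. Each contribution is
$-2/3$ for $g=1$, and $-3/5$ or $-1/5$ for $g=2$. This contradicts
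\eqref{eq:signature}, so $g\geq3$.

If $h\leq1$, then $(1,\ell)$ is realized, and we argue as in
\cite{BaykurHirose}. The total space has $e=\ell$ and $\sigma=-\ell$, hence
$c_1^2=-\ell<0$. This contradicts the inequality $c_1^2\geq2(g-1)(h-1)$,
which holds for relatively minimal fibrations with $g,h\geq1$ \cite{Li}.

\smallskip
\emph{Existence for $s\geq3$.} Group the summands in \eqref{eq:summands} as
$C=A\bsum B\bsum Q$, with all three outer boundaries of positive genus.
Arrange the three pieces around a ball. They are then cut off by meridians
$a,b,q$ that bound a pair of pants. If the ball is regarded as part of $A$,
then $B$ and $Q$ are attached inside a disk of $\bdry_+A$ bounded by $a$. By
Lemma~\ref{lem:torus}, $\DT{b}\DT{q}\DT{a}^{-1}$ is a commutator in $\M(M)$.
Regarding the ball as part of $B$ shows the same for
$\DT{a}\DT{q}\DT{b}^{-1}$. The product of these two elements is $\DT{q}^2$,
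so $(2,2)$ is realized.

If also $m\geq1$, we may take $B$ to be a solid torus. Thus $C$ is obtained
from $A$ by attaching a $1$--handle and $Q$. Let $p$ bound one foot of the
handle, let $q$ bound the attaching disk $D$ of $Q$, and let $x$ enclose
these two disks. Then $\DT{p}\DT{q}\DT{x}^{-1}$ is a commutator by
Lemma~\ref{lem:torus}.

On the surface $\bdry_+(A\bsum B)$, the curves $p$ and $x$ are parallel and
nonseparating. Take an isotopy of this surface carrying $p$ to $x$. Follow
it by an isotopy, supported in the connected complement of $x$, that returns
$D$ to its original position. This defines a slide $\psi$ with $\psi(p)=x$.
Therefore
\[
 \DT{q}=\bigl(\DT{p}\DT{q}\DT{x}^{-1}\bigr)\,[\psi,\DT{p}]
\]
is a product of two commutators, and $(2,1)$ is realized. This proves (a).

\smallskip
\emph{Existence for $s=2$.} Since $g\geq3$, one summand has outer boundary
$Y$ of genus $\gamma$ with $2\leq\gamma\leq g-1$. Let $q$ bound the disk
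along which the other summand is attached. Slides of this disk are
parametrized by $\pi_1(UTY)$, where $UTY$ is the unit tangent bundle. The
fiber class gives $\DT{q}^{\pm1}$, and its $(2\gamma-2)$th power is a product
of $\gamma$ commutators in $\pi_1(UTY)$. So $(\gamma,2\gamma-2)$ is realized.
Together with Proposition~\ref{prop:two}, this proves (b).

\smallskip
\emph{Optimality of $\ell=2$.} Let $M=N_1\bsum\cdots\bsum N_s$, where the
$N_i$ are pairwise nonhomeomorphic exteriors of noninvertible knots. Trotter's
pretzel knots with distinct determinants will do \cite{Trotter}. Here $g=s$
and $m=0$. By the uniqueness of $C$, an orientation-preserving
diffeomorphism of $M$ can be isotoped to preserve $C$, and hence each $N_i$.

On $\bdry N_i$ it preserves the longitude up to sign, and by
\cite{GordonLuecke} it also preserves the meridian of the knot up to sign.
It therefore acts on $H_1(\bdry N_i)$ by $\pm I$, and noninvertibility
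excludes $-I$. Since the inclusions induce isomorphisms
\[
 H_1(\Sigma_g)\cong H_1(C)\cong\bigoplus_iH_1(\bdry N_i),
\]
all meridians of $M$ separate, and $\M(M)$ lies in the Torelli group
$\mathcal I_g$. A fibration with $\ell=1$ would thus put a separating twist
$\DT{c}$ in $[\mathcal I_g,\mathcal I_g]$.

Each quadratic form on $H_1(\Sigma_g;\Z/2)$ of Arf invariant zero defines a
Birman--Craggs homomorphism $\mathcal I_g\to\Z/2$. Its value on $\DT{c}$ is
the Arf invariant of the restriction of the form to either side of $c$
\cite{Johnson}. A form with Arf invariant one on both sides gives the value
one, a contradiction.

\smallskip
\emph{Optimality of $h=g-1$.} For $g=3$ this follows from $h\geq2$, so let
$g\geq4$. The hyperbolic surfaces that occur as the entire totally geodesic
boundary of a compact hyperbolic 3--manifold are dense in moduli space
\cite{FujiiSoma}. In genus $g-1\geq3$, the surfaces without nontrivial
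isometries form a nonempty open set. So there is a compact hyperbolic
manifold $N$ whose boundary is such a surface $Y$. Let $M=N\bsum N'$, where
$N'$ is the exterior of a nontrivial knot. Then $s=2$ and $m=0$. Every
diffeomorphism of $M$ preserves $C$ and $N$ up to isotopy, and by Mostow
rigidity it induces the trivial mapping class of $Y$.

Suppose $(h,\ell)$ is realized, and consider \eqref{eq:lift}, with
$\delta_1$ on the side of genus $g-1$. By \eqref{eq:MW} we have $k_2=0$, so
$k_1=\ell$. On this side the $\tilde A_j$ and $\tilde B_j$ lie in the kernel
of $\M(\Sigma_{g-1}^1)\to\M(Y)$. That kernel is $\pi_1(UTY)$, with fiber
class $\DT{\delta_1}^{\pm1}$ \cite[Section~4.2]{FarbMargalit}. Projecting
the relation to $\pi_1(Y)$ gives a map $\Sigma_h\to Y$ under which $UTY$
pulls back to a circle bundle of Euler number $\pm\ell\neq0$. The map
therefore has nonzero degree, and so $h\geq g-1$.

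\smallskip
\emph{Optimality of $\ell=4(h-1)$.} We give the construction for any
$s\geq2$ and $h\geq2$. Let $Y\to\Sigma_h$ be a connected unbranched cyclic
cover of degree $2(s-1)$, and let $N$ be a compact oriented 3--manifold with
incompressible boundary $Y$. A point of $UT\Sigma_h$ lifts to $2(s-1)$
framed points in $Y$, which are paired by the deck involution. Attach a
$1$--handle to $N$ at each pair, as in the proof of
Proposition~\ref{prop:hexagonal}. This gives a manifold $M$ with $s(M)=s$
and belt circles $e_1,\dots,e_{s-1}$.

Loops in $UT\Sigma_h$ define slides, and the fiber gives
$(\prod_i\DT{e_i}^2)^{\pm1}$. Hence $\prod_i\DT{e_i}^{4h-4}$ is a product of
$h$ commutators, and we realize
\begin{equation}\label{eq:large}
 \ell=4(s-1)(h-1).
\end{equation}
The case $s=2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $n=\lfloor(m-2)/8\rfloor$. Then $n\geq1$, $m\geq8n+2$, and
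$34n+2>\frac{17}{4}(m-9)$. Write
\[
 \ell=(34n+2)k+j,\qquad k\geq0,\qquad |j|\leq17n+1\leq20n.
\]
The hypothesis on $\ell$ gives $k\leq\frac23(h-8)+\frac12$, so
$\lfloor3k/2\rfloor\leq h-8$. By Proposition~\ref{prop:hexagonal} and
Lemma~\ref{lem:remainder}, $\DT{a}^{\,\ell}$ is a product of
$\lfloor3k/2\rfloor+8\leq h$ commutators in $\M(M)$. This is a relation of
the form \eqref{eq:factorization} with every $c_i$ equal to $a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scl}]
If $\DT{a}^{\,\ell}$ is a product of $h$ commutators, then $(h,\ell)$ is
realized, so the lower bound is a restatement of \eqref{eq:Li}. The upper
bound follows from Theorem~\ref{thm:count} by letting $h\to\infty$.

From $e(X)=4(g-1)(h-1)+\ell$ and \eqref{eq:signature} we get
\[
 \frac{c_1^2(X)}{\chi_h(X)}=8-\frac{\ell}{(g-1)(h-1)}.
\]
By Theorem~\ref{thm:count}, as $g,h\to\infty$ the last fraction can be made
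to converge to any number in $[0,17/6]$.
\end{proof}

\begin{remark}\label{rem:open}
Let $N(g,h)$ be the largest $\ell$ such that $(h,\ell)$ is realized over
$V_g$. By Theorem~\ref{thm:count} and \eqref{eq:Li}, all limit points of
$N(g,h)/(gh)$ as $g,h\to\infty$ lie in $[17/6,6]$. We do not know whether
$17/6$ is the true constant. For general $M$, Proposition~\ref{prop:two} and
the examples \eqref{eq:large} raise the question whether
$\ell\leq4(s-1)(h-1)$ always holds, independently of $g$. Such a bound would
be optimal for all $s,h\geq2$. We have proved it only for $s=2$.
\end{remark}

\end{document}
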